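\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

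\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the rank zero $p$-converse for CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a CM elliptic curve over $\BQ$ or over its CM field, and $p$ any prime.
Burungale and Tian proved that $L(1,E)\neq 0$ whenever the $p^\infty$-Selmer group of $E$ is finite.
Their proof passes through the two-variable main conjecture for the CM field and Kato's main conjecture for Beilinson--Kato elements.
We give a short proof which uses neither.
The required non-vanishing of a twisted elliptic unit is derived from a rough form of Kolyvagin's bound, Weierstrass preparation and the class number formula.
\end{abstract}

\maketitle
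\tableofcontents

\section{Introduction}
\noindent Burungale and Tian \cite{BT} recently established the rank zero $p$-converse for CM elliptic curves at every prime $p$, as a consequence of two Iwasawa main conjectures.
This article proves their theorem directly from the classical properties of elliptic units.

\subsubsection{$p$-converse}
For a CM elliptic curve, the non-vanishing of the central $L$-value forces the $p^\infty$-Selmer group to be finite, by the work of Coates--Wiles and Rubin.
The converse was obtained by Rubin \cite{Ru} when $p$ does not divide the number of roots of unity in the CM field.
The general statement, which we reprove, is \cite[Thm.~1.1]{BT}.

\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field and $E_{/K}$ an elliptic curve with complex multiplication by an order of $K$. For every prime $p$,
$$
\corank_{\BZ_p}\Sel_{p^\infty}(E_{/K})=0\implies L(1,E_{/K})\neq 0 .
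$$
If $E$ descends to $\BQ$, the same implication holds for $E_{/\BQ}$.
\end{thm}

We also recover the extension to CM newforms of even weight \cite[Thm.~3.1]{BT}; see Theorem~\ref{pcv}.

\subsubsection{Goldfeld's conjecture}
The small primes are the ones that matter for applications, since the distribution of Selmer groups in twist families is most accessible there.
As in \cite{BT}, the cases $p=2$ and $p=3$ give the following. Part (1) is the even parity Goldfeld conjecture for the congruent number curve.

\begin{cor}\label{gold}
\begin{itemize}
\item[(1)] The curve $ny^2=x^3-x$ has analytic rank zero for a set of density one among the positive square-free $n\equiv 1,2,3 \pmod 8$.
\item[(2)] If $E_{/K}$ is as in Theorem \ref{main} and $3$ is not inert in $K$, then at least half of the quadratic twists of $E$ over $K$ have analytic rank zero.
\end{itemize}
\end{cor}

\subsubsection{About the proofs}
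A $p$-adic character $\rho$ of $K$ determines a rank one Galois module $T_\rho$ and a twisted elliptic unit in $H^1(T_\rho)$.
The explicit reciprocity law reduces Theorem \ref{main} to one assertion: for the character of $E$, \emph{this class is non-torsion if $H^2(T_\rho)$ is finite}.

In \cite{BT} the corresponding assertion comes from the two-variable main conjecture of Johnson-Leung and Kings \cite{JLK}, which is first converted into Kato's main conjecture by means of \cite[\S15]{K}.
One can instead descend from \cite{JLK} directly, as Burungale and Flach \cite{BF} do for the Birch and Swinnerton-Dyer formula.
That is the shortest earlier route known to us. It still rests on \cite{JLK}, and so on the theory of Euler systems over $\BZ_p^2$-extensions \cite{RuES} and on determinants of perfect complexes.
(A converse for all elliptic curves over $\BQ$ has since been announced \cite{OA}; see also \cite{BT2}. We make no use of it.)

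We study instead a single number, the \emph{defect} $d(\rho)$, which compares the index of the elliptic unit with the order of $H^2(T_\rho)$. There are three steps.
\begin{itemize}
\item[(i)] Kolyvagin's argument modulo a power of $p$, carried out with no attempt to avoid losses, gives $d(\rho)\geq -(\text{error})$.
\item[(ii)] On a one-parameter family of characters, $d$ is the valuation of a quotient $u$ of two power series. The error is bounded on the open unit disc and tends to zero at its boundary. So $u$ is an integral power series. Thus $d\geq0$, and if $d$ vanishes at one point of the family, then it vanishes throughout.
\item[(iii)] By the class number formula for one extension of degree $p$, the defects of the conjugates of a suitable finite order character add up to zero. By (ii), each is zero.
\end{itemize}
Two families lead from such a character to the character of $E$, whose defect is therefore zero.
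Step (ii) removes all the losses in (i), including those caused by roots of unity. This is why no prime needs separate treatment.

The ingredients have a history.
Combining an Euler system bound with the class number formula is the strategy of Rubin \cite{Ru}.
Lemma \ref{der} is a version of Kolyvagin's construction \cite{Ko}, \cite[Ch.~4]{RuES}.
Bounds over an Iwasawa algebra were deduced from bounds at its specialisations by Mazur--Rubin \cite[\S5.3]{MR} and Howard \cite{Ho}, and in the presence of error terms in \cite{CGLS}.
The use in (iii) of a quotient of two class number formulas, followed by a change of lattice, is taken from \cite{HK} and \cite{JLK}.
The equality $d(\rho)=0$ is a pointwise form of the main conjecture of \cite{JLK}, and we claim no novelty for the statement.
Our contribution is its short proof.

Apart from standard algebraic number theory and Galois cohomology, the proof of Theorem \ref{main} quotes only the properties (E1)--(E3) of elliptic units and the explicit reciprocity law.
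It assumes no main conjecture and no Euler system bound, and it involves no Beilinson--Kato element.

\subsubsection{Organisation}
Section \ref{s:index} defines the defect in \S\ref{ss:eu}, carries out (i)--(iii) in \S\S\ref{ss:kol}--\ref{ss:cnf}, and combines them in \S\ref{ss:end}.
Section \ref{s:main} deduces the results stated above.

\section{The index of elliptic units}\label{s:index}
The aim of this section is Theorem \ref{index}.

\subsubsection{Notation}
Fix an imaginary quadratic field $K$, a prime $p$, and embeddings $K\subset\ov{\BQ}\subset\BC$ and $\ov{\BQ}\subset\ov{\BQ}_p$.
Let $\nu$ be the valuation on $\ov{\BQ}_p$ with $\nu(p)=1$.
Let $\cO$ be the ring of integers of a finite extension $\Phi$ of $\BQ_p$, which we enlarge whenever necessary.
The length $\ell$ of $\cO$-modules is normalised by $\ell(\cO/a)=\nu(a)$, so it is unaffected by such enlargements.

Write $G_F=\Gal(\ov{\BQ}/F)$ for a number field $F$.
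Let $K(\fm)$ be the ray class field modulo $\fm$ and $\sigma_\fa$ the arithmetic Artin symbol.
Let $\epsilon$ be the $p$-adic cyclotomic character, so $\epsilon(\sigma_\fa)=\Nm\fa$, and fix a basis of $\BZ_p(1)$.
\emph{Multiplicative groups of number fields are written additively when viewed as Galois modules.}

Fix a non-zero ideal $\ff$ of $\cO_K$. Let $S$ be the set of primes dividing $p\ff$, and put
$$
G=\Gal(K(p^\infty\ff)/K)\simeq\BZ_p^2\times(\text{finite}).
$$
For $v\in S$ let $I_v\subset D_v\subset G$ be the inertia and decomposition groups.
By class field theory $I_v$ is finite if $v\nmid p$, and $D_v$ is open if $v\mid p$. In both cases $\epsilon(D_v)$ is infinite.

We write $H^i(\cdot)$ for the continuous cohomology of the Galois group of the maximal extension of $K$ unramified outside $S$; see \cite[Ch.~VII, VIII]{NSW} for the facts used below.
As $K$ has no real place, $H^i$ vanishes for $i>2$ on pro-$p$ modules, even if $p=2$.
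For a finite Galois $\cO$-module $W$, Tate's formula reads
\begin{equation}\label{euler}
\ell(H^0(W))-\ell(H^1(W))+\ell(H^2(W))=-\ell(W).
\end{equation}
If $W$ is finitely generated over $\cO$, the same holds with ranks in place of lengths.
We also recall that if an abelian group $\Gamma$ acts on $W$ through scalars $a(g)$, then each $a(g)-1$ kills $H^1(\Gamma,W)$.

\subsection{Elliptic units}\label{ss:eu}
\subsubsection{Setup}
For ideals $\fm\subset p^2\cO_K$ and $\fa\neq\cO_K$ with $\fa$ prime to $6\fm$, let ${}_\fa z_\fm\in K(\fm)^\times$ be the elliptic unit of \cite[\S15.5]{K}.
It is a unit outside $p$ and has the following classical properties (\cite[\S\S II.2, II.5]{dS}, \cite[\S\S15.4--15.5]{K}; they are collected in \cite[\S3.2]{JLK}).
\begin{itemize}
\item[(E1)] For a prime $\fq\nmid\fa$, the norm of ${}_\fa z_{\fm\fq}$ to $K(\fm)$ is ${}_\fa z_\fm$ if $\fq\mid\fm$, and $(1-\sigma_\fq^{-1})\,{}_\fa z_\fm$ otherwise.
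\item[(E2)] $(\Nm\fb-\sigma_\fb)\,{}_\fa z_\fm=(\Nm\fa-\sigma_\fa)\,{}_\fb z_\fm$.
\item[(E3)] (Kronecker's limit formula.) Put $\|x\|=x\bar x$.\footnote{This normalisation matters when $p=2$, and the formula is sometimes printed with $|x|$. Let $g$ be the least positive integer in $\fm$ and $\varphi_\fm$ the Siegel--Robert invariant. Then $-12g\cdot{}_\fa z_\fm=(\Nm\fa-\sigma_\fa)\varphi_\fm$, and (E3) is the usual formula $L_\fm'(0,\chi)=-\frac1{12g}\sum_\sigma\chi(\sigma)\log|\sigma\varphi_\fm|^2$.}
For a character $\chi\neq1$ of $\Gal(K(\fm)/K)$,
$$
\sum_\sigma\chi(\sigma)\log\|\sigma^{-1}({}_\fa z_\fm)\|=(\Nm\fa-\chi(\sigma_\fa))\,L_\fm'(0,\chi^{-1}),
$$
where $L_\fm$ is the $L$-function without the Euler factors at the primes dividing $\fm$.
\end{itemize}
From now on $\fa$ is prime to $6p\ff$. The symbols $\sigma_\fa$ are dense in $G$.

\subsubsection{Twists}
Let $A$ be a commutative pro-$p$ ring and $\Psi:G\to A^\times$ a continuous homomorphism.
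Let $T_\Psi$ be $A$ with Galois action $\epsilon\Psi^{-1}$.
The norm-compatible sequence $({}_\fa z_{p^m\ff})_{m\geq2}$ defines a class $z_\fa(\Psi)\in H^1(T_\Psi)$, functorial in $A$, as follows.
If $A$ is finite and killed by a power $M$ of $p$, take $F=K(p^m\ff)$ so large that $G_F$ acts trivially on $\mu_M$ and $T_\Psi$, and apply
\begin{equation}\label{cores}
H^1(F,\mu_M)\longrightarrow H^1(F,T_\Psi)\xrightarrow{\ \mathrm{cor}\ }H^1(K,T_\Psi)
\end{equation}
to the Kummer class of ${}_\fa z_{p^m\ff}$. In general, pass to the limit over the finite quotients of $A$.

The map \eqref{cores} turns the action of $g\in G$ into multiplication by $\Psi(g)$. So (E2) gives
\begin{equation}\label{ab}
e_\fb(\Psi)z_\fa(\Psi)=e_\fa(\Psi)z_\fb(\Psi),\qquad\text{where } e_\fa(\Psi)=\epsilon(\sigma_\fa)-\Psi(\sigma_\fa).
\end{equation}

\subsubsection{The defect}
By a \emph{character} we mean a continuous homomorphism $\rho:G\to\cO^\times$ for some $\cO$.
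Call $\rho$ \emph{regular} if $\rho\neq\epsilon$ and $H^2(T_\rho)$ is finite.
Then $H^1(T_\rho)$ has rank one by \eqref{euler}. Choose $\fa$ with $e_\fa(\rho)\neq0$ and put
$$
d(\rho)=\ell\big(H^1(T_\rho)/\cO z_\fa(\rho)\big)-\ell\big(H^2(T_\rho)\big)-\nu(e_\fa(\rho))\ \in\BQ\cup\{+\infty\}.
$$
This is independent of $\fa$ by \eqref{ab}. It is finite exactly when $z_\fa(\rho)$ is non-torsion.

\begin{thm}\label{index}
Let $\rho$ be a regular character. Suppose that $\rho$ has infinite order on $\ker\epsilon$ and is ramified at every $v\in S$ not dividing $p$. Then $d(\rho)=0$.
\end{thm}

\subsection{Kolyvagin's bound}\label{ss:kol}
\subsubsection{Derivative classes}
Fix a character $\rho$, an ideal $\fa$ and a power $M>1$ of $p$.
Put $T=T_\rho$, $e=e_\fa(\rho)$ and $z=z_\fa(\rho)$, and take $F=K(p^m\ff)$ as in \eqref{cores} for $A=\cO/M$.
A class in $H^1(K,T/M)$ restricts to a homomorphism $G_F\to\cO/M$, and so can be evaluated on $G_F$.
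Call a prime $\fq\nmid p\ff\fa$ of $K$ \emph{admissible} if it splits completely in $F$.

\begin{lem}\label{der}
There are classes $\kappa_\fr\in H^1(K,T/M)$, indexed by the square-free products $\fr$ of admissible primes, with the following properties.
\begin{itemize}
\item[(1)] $\kappa_{(1)}$ is the image of $ez$, and $\kappa_\fr$ is unramified outside $p\ff\fr$.
\item[(2)] Let $\fq\nmid\fr$ be admissible and $\phi$ a Frobenius element at a prime $\fQ\mid\fq$ of $\ov{\BQ}$. Then $\kappa_{\fr\fq}(\tau)=-\kappa_\fr(\phi)$ for some $\tau$ in the inertia group at $\fQ$ which generates its maximal pro-$p$ quotient.
\end{itemize}
\end{lem}

\begin{proof}
Put $F_\fr=K(p^m\ff\fr)$ and $c_\fr={}_\fa z_{p^m\ff\fr}$.
The group $\Gal(F_\fr/F)=\prod_{\fq\mid\fr}(\cO_K/\fq)^\times$ is the product of the inertia groups at the primes $\fq\mid\fr$.
For each admissible $\fq$ fix a generator $\tau_\fq$ of $(\cO_K/\fq)^\times$ and write $q=\Nm\fq$, so that $M\mid q-1$.
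Let $\partial_\fq=\sum_{i=0}^{q-2}i\tau_\fq^i$ and $\partial_\fr=\prod_{\fq\mid\fr}\partial_\fq$.
Since $(\tau_\fq-1)\partial_\fq=q-1-\sum_{i=0}^{q-2}\tau_\fq^i$, (E1) gives
\begin{equation}\label{tele}
(\tau_\fq-1)\partial_{\fr\fq}c_{\fr\fq}=(q-1)\partial_\fr c_{\fr\fq}+(\sigma_\fq^{-1}-1)\partial_\fr c_\fr .
\end{equation}
As $\sigma_\fq$ fixes $F$, induction shows that $(g-1)\partial_\fr c_\fr\in M\cdot F_\fr^\times$ for all $g\in G_F$.

The operator $\theta=\Nm\fa-\sigma_\fa$ kills $\mu_M$. Hence $\frac\theta M:M\cdot F_\fr^\times\to F_\fr^\times$ is a well-defined equivariant homomorphism.
Choose $\alpha_\fr\in\ov{\BQ}^\times$ with $M\alpha_\fr=\theta\partial_\fr c_\fr$. Then
$$
\gamma_\fr(g)=(g-1)\alpha_\fr-\tfrac\theta M\big((g-1)\partial_\fr c_\fr\big)
$$
is a cocycle, hence a homomorphism, $G_F\to\mu_M$.
It vanishes on the inertia groups outside $p\ff\fr$, as these fix $\alpha_\fr$ and $F_\fr$.
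Let $\kappa_\fr$ be its image under \eqref{cores}. Then (1) holds.

For units at $\fQ$, write $x\equiv x'$ if their reductions modulo $\fQ$ have the same $p$-primary component.
We claim that
\begin{equation}\label{cong}
c_{\fr\fq}\equiv\sigma_\fq^{-1}c_\fr\qquad\text{for every }\fQ\mid\fq .
\end{equation}
For $j\geq m$ put $s_j={}_\fa z_{p^j\ff\fr\fq}-\sigma_\fq^{-1}({}_\fa z_{p^j\ff\fr})$.
On reductions, inertia acts trivially and Frobenius acts as $q$. So (E1) gives $(q-1)s_j\equiv0$ for every $\fQ$.
Also by (E1), $s_m$ is the norm of $s_j$ in the $p$-extension $K(p^j\ff\fr\fq)/F_{\fr\fq}$.
Let $D$ be the decomposition group of $\fQ$ in this extension. Then $s_m=\sum_{g\in D}gs$, where $s$ is a sum of conjugates of $s_j$.
Since $(q-1)s\equiv0$, we get $s_m\equiv\#D\cdot s$.
The $p$-power $\#D$ tends to infinity with $j$, because $K(p^\infty\ff)$ contains $\mu_{p^\infty}$. So $s_m\equiv0$, which is \eqref{cong}.

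Now let $\tau$ be an inertia element at $\fQ$ lifting $\tau_\fq$, and put $\beta=\frac\theta M((\sigma_\fq^{-1}-1)\partial_\fr c_\fr)$.
We have $(\tau-1)\alpha_{\fr\fq}\equiv0$ and $(\phi^{-1}-1)\alpha_\fr\equiv(1-q)\phi^{-1}\alpha_\fr$. Therefore, by \eqref{tele} and \eqref{cong},
$$
\gamma_{\fr\fq}(\tau)\equiv-\tfrac{q-1}M\theta\partial_\fr c_{\fr\fq}-\beta
\equiv-\tfrac{q-1}M\theta\partial_\fr\sigma_\fq^{-1}c_\fr-\beta\equiv\gamma_\fr(\phi^{-1}).
$$
The two ends lie in $\mu_M$, so they are equal.
The same argument applies to each $G_K$-conjugate of $(\fQ,\tau,\phi)$, since $F_{\fr\fq}/K$ is abelian. Summing over conjugates gives (2).
\end{proof}

\subsubsection{The bound}
Let $t(\rho)\in[0,\infty]$ be the largest of the numbers
$$
\min_{g\in G}\nu(\rho(g)-\epsilon(g))\qquad\text{and}\qquad\min_{g\in D_v}\nu(\rho(g)-1)\quad(v\in S).
$$

\begin{prop}\label{kol}
If $\rho$ is regular and $H^2(T_\rho)$ is generated over $\cO$ by $n$ elements, then
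$$
d(\rho)\geq-(2n+3+\#S)\,t(\rho).
$$
\end{prop}

\begin{proof}
We may assume that $t=t(\rho)$ and $d(\rho)$ are finite.
Choose $\fa$ with $\nu(e)\leq t$, and put $\iota=\ell(H^1(T)/\cO z)$.
Let $M_0>1$ be a power of $p$ killing $H^2(T)$, so that $H^2(T/M_0)=H^2(T)$. Choose $M$ with $\nu(M)\geq\nu(M_0)+\iota+2t$.

The Cartier dual of $T/M_0$ is $W=\cO/M_0$ with Galois action $\rho$.
Let $Y\subset H^1(W)$ consist of the classes which are trivial at all $v\in S$.
By Poitou--Tate duality, $Y$ is dual to the kernel of $H^2(T/M_0)\to\bigoplus_{v\in S}H^2(K_v,T/M_0)$.
Each summand is dual to $H^0(K_v,W)$, and so has length at most $t$.
Thus every submodule of $Y$ is generated by $n$ elements, and
\begin{equation}\label{k1}
\ell(H^2(T))\leq\ell(Y)+\#S\cdot t .
\end{equation}

\emph{Choice of primes.}
We choose distinct admissible primes $\fq_1,\dots,\fq_n$ with Frobenius elements $\phi_1,\dots,\phi_n\in G_F$.
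Given the first $i\geq0$ of them, put
$$
x_i=\kappa_{\fq_1\cdots\fq_i},\qquad Y_i=\{y\in Y: y(\phi_1)=\dots=y(\phi_i)=0\}.
$$
Let $b_i\in\cO$ be a divisor of $M$ which generates the $\cO$-span of $x_i(G_F)\subset\cO/M$.
Let $\ov Y_i$ be the image of $Y_i$ in $\Hom(G_F,W)$, and $y_i\in\ov Y_i$ an element with the smallest annihilator.
The $g\in G_F$ for which $x_i(g)$ fails to generate the span of $x_i(G_F)$ form a proper subgroup or the empty set, and likewise for $y_i$.
No group is the union of two proper subgroups.
So by Chebotarev's theorem we can choose $\fq_{i+1}$ and $\phi_{i+1}$ such that $x_i(\phi_{i+1})$ and $y_i(\phi_{i+1})$ both generate the respective spans.

Evaluation at $\phi_{i+1}$ then maps $\cO y_i$ isomorphically onto the image of $\ov Y_i$ in the cyclic module $W$.
Hence $\ov Y_i=\cO y_i\oplus\ov Y_{i+1}$, and counting generators gives $\ov Y_n=0$.
So $Y_n$ lies in $H^1(F/K,W)$, which is killed by every $\rho(g)-1$. Thus
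\begin{equation}\label{k2}
\ell(Y_n)\leq nt .
\end{equation}

\emph{Division.}
The image of $x_i$ in $H^1(K,T/b_i)$ lies in $H^1(F/K,T/b_i)$, so it is killed by $e$.
For $i=0$ this says that $e^2z\in b_0H^1(T)$, whence
\begin{equation}\label{k3}
\nu(b_0)\leq\iota+2t .
\end{equation}
For $i\geq1$ it says that $ex_i$ comes from a class $x_i'\in H^1(K,T/(M/b_i))$ under the injection $b_i:T/(M/b_i)\to T/M$.
This class is unramified outside $p\ff\fq_1\cdots\fq_i$.
Take $\tau$ as in Lemma \ref{der}(2), so that $x_i(\tau)=-x_{i-1}(\phi_i)$ is a unit multiple of $b_{i-1}$.
It follows that $b_i\mid b_{i-1}$, and that $x_i'(\tau)$ is a unit multiple of $eb_{i-1}/b_i$.
In particular $M_0\mid M/b_i$, by \eqref{k3}.

\emph{Reciprocity.}
Pair $x_i'$ modulo $M_0$ with $y\in Y_{i-1}$. The local invariants add up to zero.
They vanish at $S$ and at $\fq_1,\dots,\fq_{i-1}$, where $y$ is locally trivial. They vanish outside $p\ff\fq_1\cdots\fq_i$, where both classes are unramified.
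The invariant at $\fq_i$ is a unit multiple of $x_i'(\tau)y(\phi_i)$, which must therefore be zero.
So $eb_{i-1}/b_i$ kills the cyclic module $Y_{i-1}/Y_i\subset W$. Summing over $i$ gives
$$
\ell(Y/Y_n)\leq nt+\nu(b_0).
$$
With \eqref{k1}--\eqref{k3} this yields $\ell(H^2(T))\leq\iota+(2n+2+\#S)t$, and the proposition follows.
\end{proof}

\subsection{Lines of characters}\label{ss:line}
Let $\lambda:G\to\BZ_p$ be a continuous surjective homomorphism.
The \emph{$\lambda$-line} through $\rho$ is the set of characters which agree with $\rho$ on $\ker\lambda$. These are the characters
$$
\rho_x(g)=\rho(g)(1+x)^{\lambda(g)},\qquad x\in\ov{\BQ}_p,\quad\nu(x)>0 .
$$
Call the line \emph{good} if
\begin{itemize}
\item[(a)] $\lambda(D_v)\neq0$ for all $v\in S$, and
\item[(b)] $\rho\neq\epsilon$ on $\ker\lambda$, and $\rho\neq1$ on $D_v\cap\ker\lambda$ for all $v\in S$.
\end{itemize}

\begin{prop}\label{line}
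Let $\rho$ be a regular character on a good line.
\begin{itemize}
\item[(1)] All but finitely many characters on the line are regular.
\item[(2)] $d(\rho)\geq0$.
\item[(3)] If $d(\rho)=0$, then $d(\rho')=0$ for every regular character $\rho'$ on the line.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda=\cO[\![X]\!]$, $\Psi(g)=\rho(g)(1+X)^{\lambda(g)}$ and $\BH^i=H^i(T_\Psi)$.
Given $x$, enlarge $\cO$ to contain it and put $P=X-x$.
Since $H^0(T_{\rho_x})=0$ by (b), multiplication by $P$ on $T_\Psi$ gives
\begin{equation}\label{spec}
\BH^1[P]=0,\qquad 0\to\BH^1/P\to H^1(T_{\rho_x})\to\BH^2[P]\to0,\qquad\BH^2/P\simeq H^2(T_{\rho_x}).
\end{equation}
Take $x=0$. By Nakayama's lemma the $\BH^i$ are finitely generated over $\Lambda$, and $\BH^2$ is torsion.
Recall that if $W$ is a finitely generated torsion $\Lambda$-module with characteristic power series $h$, then $W/P$ is finite if and only if $h(x)\neq0$, and in that case
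\begin{equation}\label{herb}
\ell(W/P)-\ell(W[P])=\nu(h(x)).
\end{equation}
This proves (1).

For (2) and (3) we may assume that $d(\rho)$ is finite.
Let $\rho'$ be a regular character on the line. By (b) we can choose $\fa$ with $e_\fa(\rho)e_\fa(\rho')\neq0$.
Put $Q=\BH^1/\Lambda z_\fa(\Psi)$. By \eqref{spec} there is an exact sequence
$$
0\to Q/P\to H^1(T_{\rho_x})/\cO z_\fa(\rho_x)\to\BH^2[P]\to0 .
$$
The case $x=0$ shows that $Q$ is torsion.
Moreover $Q[P]=0$ whenever $z_\fa(\rho_x)$ is non-torsion: a relation $Py=a z_\fa(\Psi)$ forces $a(x)=0$, and we may cancel $P$.
Let $h_1$ and $h_2$ be characteristic power series of $Q$ and $\BH^2$, and put
$$
u=\frac{h_1}{h_2\cdot e_\fa(\Psi)} .
$$
By \eqref{herb}, for every regular $\rho_x$ with $e_\fa(\rho_x)\neq0$ we have
\begin{equation}\label{du}
d(\rho_x)=\nu(u(x)),
\end{equation}
both sides being infinite if $h_1(x)=0$.

By \eqref{spec} the number of generators of $H^2(T_{\rho_x})$ is bounded independently of $x$.
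So Proposition \ref{kol} gives a constant $C$ such that
$$
\nu(u(x))\geq-C\,t(\rho_x)\qquad\text{for all but finitely many }x .
$$
By (b), $t(\rho_x)$ is bounded.
If $\lambda(g)\neq0$, then $\Psi(g)-1$ and $\Psi(g)-\epsilon(g)$ are non-zero modulo the maximal ideal of $\cO$, so the valuations of their values at $x$ tend to $0$ with $\nu(x)$.
Hence, by (a), $t(\rho_x)\to0$ as $\nu(x)\to0$.

By Weierstrass preparation, $u=au_0P_1/P_2$ with $a\in\Phi^\times$, $u_0\in\Lambda^\times$ and coprime distinguished polynomials $P_1,P_2$.
We have $P_2=1$, since $\nu(u(x))$ would tend to $-\infty$ near a root of $P_2$.
Letting $\nu(x)\to0$ gives $\nu(a)\geq0$.
Thus $u\in\Lambda$, and (2) follows from \eqref{du} at $x=0$.
If $d(\rho)=0$, then $u$ is a unit, and \eqref{du} gives (3).
\end{proof}

\subsection{The class number formula}\label{ss:cnf}
\begin{prop}\label{cnf}
Let $\xi$ be a character of finite order such that $p\mid\#\xi(D_v)$ for all $v\in S$.
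Then the generators of the cyclic group $\langle\xi\rangle$ are regular, and their defects add up to zero.
\end{prop}

\begin{proof}
Let $F/K$ be the cyclic extension cut out by $\xi$, with group $\Gamma$, and let $F'$ be the intermediate field with $[F:F']=p$.
By hypothesis no prime above $S$ splits in $F/F'$.
Let $\cX$ be the set of characters of $\Gamma$ which are non-trivial on $\Gal(F/F')$.
It is the disjoint union of the sets of generators of the groups $\langle\xi^j\rangle$, where $j\mid\#\Gamma$ and $p\nmid j$. Each such $\xi^j$ satisfies the hypothesis.
By induction on the order of $\xi$, it suffices to show that every $\chi\in\cX$ is regular and that $\sum_{\chi\in\cX}d(\chi)=0$.

Fix $\fa$, and let $c\in F^\times$ be the norm of ${}_\fa z_{p^m\ff}$ for $m$ large. Note that $e_\fa(\chi)\neq0$ for all $\chi\in\cX$, as $\Nm\fa>1$.
Let $N\in\BZ[\Gamma]$ be the norm element of $\Gal(F/F')$ and put $B=\BZ[\Gamma]/(N)$.

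\emph{Regulators.}
Let $U$, $h$, $R$ and $w$ be the group of $S$-units, the $S$-class number, the $S$-regulator and the number of roots of unity of $F$. Define $U',h',R',w'$ likewise for $F'$.
The two fields have the same number $r$ of primes above $S$.
Each $\chi\in\cX$ is non-trivial on every $D_v$, so $L_{p\ff}(s,\chi)$ has a simple zero at $s=0$.
Dividing the class number formulas \cite[\S I.2]{Ta} for $F$ and $F'$ gives
\begin{equation}\label{c1}
\prod_{\chi\in\cX}|L_{p\ff}'(0,\chi)|=\frac{hR/w}{h'R'/w'} .
\end{equation}

Map $U$ to $\BR[\Gamma]\oplus\BR^{r-1}$ by sending $y$ to $\sum_\sigma\log\|\sigma^{-1}y\|\,\sigma$, together with the logarithms of its normalised absolute values at all but one of the primes above $S$.
The image has covolume $R$.
The subgroup $U'$ maps to a lattice in the subspace $N\BR[\Gamma]\oplus\BR^{r-1}$. Its covolume relative to $N\BZ[\Gamma]\oplus\BZ^{r-1}$ is $p^{r-1}R'$, since the local degrees above $S$ equal $p$.
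The quotient by this subspace is $B\otimes\BR$. By (E3), multiplication by the image of $c$ on $B\otimes\BR$ has determinant
$$
\delta=\prod_{\chi\in\cX}e_\fa(\chi)L_{p\ff}'(0,\chi^{-1})\neq0 .
$$
Hence $U_1=U'+\BZ[\Gamma]c$ satisfies $U_1/U'\simeq B$. Its torsion subgroup has order $w'$, and its image has covolume $p^{r-1}R'|\delta|$. By \eqref{c1},
\begin{equation}\label{c2}
[U:U_1]=\frac{w}{w'}\cdot\frac{p^{r-1}R'|\delta|}{R}=p^{r-1}\frac h{h'}\prod_{\chi\in\cX}|e_\fa(\chi)| .
\end{equation}

\emph{Cohomology.}
For an $\cO[\Gamma]$-module $W$, let $\cH^i(W)$ be $H^i(W)$ for the Galois action $g\mapsto\epsilon(g)g^{-1}$.
By Shapiro's lemma and Kummer theory, $\cH^1(\cO[\Gamma])=U\otimes\cO$, and the local invariants give an exact sequence
$$
0\to\mathrm{Cl}_S(F)\otimes\cO\to\cH^2(\cO[\Gamma])\to\ker(\cO^r\xrightarrow{\ \mathrm{sum}\ }\cO)\to0 .
$$
The same holds for $N\cO[\Gamma]$ and $F'$, and the inclusion $N\cO[\Gamma]\subset\cO[\Gamma]$ induces restriction from $F'$ to $F$.
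Write $\res$ for this map on $\cH^2$. It multiplies the local invariants by $p$. So its kernel and cokernel are finite, and
$$
\ell(\coker\res)-\ell(\ker\res)=r-1+\nu(h/h').
$$
Put $B_\cO=B\otimes\cO$. The long exact sequence gives $\cH^2(B_\cO)=\coker\res$ and
$$
0\to(U/U')\otimes\cO\to\cH^1(B_\cO)\to\ker\res\to0 .
$$
Thus $B_\cO c\subset\cH^1(B_\cO)$ is free of rank one over $B_\cO$, and by \eqref{c2},
\begin{equation}\label{c3}
\ell(\cH^1(B_\cO)/B_\cO c)-\ell(\cH^2(B_\cO))=\sum_{\chi\in\cX}\nu(e_\fa(\chi)).
\end{equation}

\emph{Change of lattice.}
The characters in $\cX$ embed $B_\cO$ in $\tilde B=\prod_{\chi\in\cX}\cO$, with finite cokernel $W$.
We have $\cH^i(\tilde B)=\bigoplus_\chi H^i(T_\chi)$, and $c$ maps to $(z_\fa(\chi))_\chi$.
As $B_\cO c$ is torsion-free, it injects into $\cH^1(\tilde B)$, and we obtain an exact sequence
\begin{multline*}
0\to\cH^0(W)\to\cH^1(B_\cO)/B_\cO c\to\cH^1(\tilde B)/B_\cO c\to\cH^1(W)\\
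\to\cH^2(B_\cO)\to\cH^2(\tilde B)\to\cH^2(W)\to0 .
\end{multline*}
All its terms are therefore finite, so each $\chi\in\cX$ is regular.
Since $\tilde Bc/B_\cO c\simeq W$, formula \eqref{euler} shows that the left side of \eqref{c3} is unchanged when $B_\cO$ is replaced by $\tilde B$.
This says that $\sum_{\chi\in\cX}d(\chi)=0$.
\end{proof}

\subsection{Proof of the index formula}\label{ss:end}
\begin{proof}[Proof of Theorem \ref{index}]
Let $\lambda_1:G\to\BZ_p$ be a surjection defining the cyclotomic $\BZ_p$-extension. It satisfies (a).
Complete it to a basis $\lambda_1,\lambda_2$ of $\Hom(G,\BZ_p)$. After adding a suitable multiple of $\lambda_1$, we may assume that $\lambda_2$ satisfies (a) too.
Write $\rho=\chi\rho_1\rho_2$, where $\chi$ has finite order and $\rho_i$ factors through $\lambda_i$.

The $\lambda_1$-line through $\rho$ is good.
Indeed, on $\ker\lambda_1$ the character $\rho$ has infinite order, while $\epsilon$ has finite order. Also, $D_v\cap\ker\lambda_1$ has finite index in $\ker\lambda_1$ if $v\mid p$, and contains $I_v$ if $v\nmid p$.

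Let $\eta$ be a finite order character factoring through $\lambda_1$, and put
$$
\xi=\chi\eta,\qquad\rho'=\xi\rho_2 .
$$
Then $\rho'$ lies on both the $\lambda_1$-line through $\rho$ and the $\lambda_2$-line through $\xi$.
If the order of $\eta$ is large enough, the following hold:
\begin{itemize}
\item $\rho'$ is regular, by Proposition \ref{line}(1);
\item $p\mid\#\xi(D_v)$ for all $v\in S$, since $\lambda_1(D_v)\neq0$;
\item $\xi\neq1$ on $D_v\cap\ker\lambda_2$ for $v\mid p$, since $D_v$ is open and so $\lambda_1(D_v\cap\ker\lambda_2)\neq0$.
\end{itemize}
Furthermore $\xi=\rho\neq1$ on $I_v\subset\ker\lambda_2$ for the remaining $v\in S$, and $\epsilon$ has infinite order on $\ker\lambda_2$.
A generator $\xi'$ of $\langle\xi\rangle$ has the same kernel as $\xi$. So the $\lambda_2$-line through each $\xi'$ is good.

By Proposition \ref{cnf} the $\xi'$ are regular and their defects add up to zero. By Proposition \ref{line}(2) these defects are non-negative.
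Hence $d(\xi)=0$.
Proposition \ref{line}(3) now gives $d(\rho')=0$, and then $d(\rho)=0$.
\end{proof}

\section{Proofs of main results}\label{s:main}
We apply Theorem \ref{index} to Hecke characters. The resulting Theorem \ref{pcv} implies Theorem \ref{main} and Corollary \ref{gold}.

\subsection{$p$-converse}
\subsubsection{Hecke characters}
Let $k\geq2$ be even. Let $\psi$ be a Hecke character of $K$ of conductor $\ff$, with $\psi((\alpha))=\alpha^{k-1}$ for $\alpha\equiv1\pmod\ff$.
We use the notation of Section \ref{s:index} for this $\ff$. Define a character $\rho$ of $G$ and a representation $V$ by
$$
\rho(\sigma_\fa)=\psi(\fa)\Nm\fa^{1-k/2},\qquad V=T_\rho\otimes\BQ .
$$
The complex absolute value of $\rho(\sigma_\fa)$ is $\Nm\fa^{1/2}$, so $e_\fa(\rho)\neq0$.

Let $f$ be the newform of weight $k$ with $L(s,f)=L(s,\psi)$. Every CM newform of even weight arises in this way.
Its Galois representation $V(f)$ over $\Phi$, normalised as in \cite{K} and \cite{BT}, satisfies $V(f)(k/2)\simeq\Ind_K^\BQ V$.
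So the Bloch--Kato Selmer groups $H^1_{\mathrm f}(\BQ,V(f)(k/2))$ and $H^1_{\mathrm f}(K,V)$ coincide.

\subsubsection{The reciprocity law}
Consider the dual exponential map
$$
\exp^*:H^1(V)\to\bigoplus_{v\mid p}H^1(K_v,V)\to\bigoplus_{v\mid p}\mathrm{Fil}^0D_{\mathrm{dR}}(K_v,V).
$$
The explicit reciprocity law expresses $\exp^*z_\fa(\rho)$, up to a non-zero period and the factor $e_\fa(\rho)$, as $L_{p\ff}(k/2,\ov\psi)$. It holds for every prime $p$. We need only the implication
\begin{equation}\label{erl}
L(k/2,\ov\psi)=0\implies\exp^*z_\fa(\rho)=0 .
\end{equation}
For $k=2$ this is \cite[Prop.~15.9]{K}, a statement about elliptic units alone which goes back to Coates and Wiles (cf.~\cite{Wi}). This is the only case used for Theorem \ref{main}.
For $k>2$ it is \cite[Thm.~12.5(1)]{K} combined with \cite[(15.16.1)]{K}. In that case the cited proof of \eqref{erl} does use Beilinson--Kato elements.

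\begin{thm}\label{pcv}
Let $f$ be a CM newform of even weight $k$, and $p$ any prime. If $H^1_{\mathrm f}(\BQ,V(f)(k/2))=0$, then $L(k/2,f)\neq0$.
\end{thm}

\begin{proof}
At a prime $v\in S$ not dividing $p$, the one-dimensional representation $V$ is ramified, so $H^1(K_v,V)=0$.
At $v\mid p$ the kernel of the dual exponential is $H^1_{\mathrm g}(K_v,V)$. This equals $H^1_{\mathrm f}(K_v,V)$ by \cite[Prop.~3.8, Cor.~3.8.4]{BK}, because $V^*(1)$ is pure of weight $-1$ and so $D_{\mathrm{cris}}(V^*(1))^{\varphi=1}=0$.
Hence the kernel of $\exp^*$ on $H^1(V)$ is $H^1_{\mathrm f}(K,V)$, which is zero by hypothesis.

The target of $\exp^*$ has dimension one over $\Phi$, as $\Ind_K^\BQ V$ has Hodge--Tate weights $k/2\geq1$ and $1-k/2\leq0$.
By \eqref{euler},
$$
1+\dim H^2(V)=\dim H^1(V)\leq1 .
$$
So $\rho$ is regular.

Choose $\alpha\in\cO_K$ with $\alpha\equiv1\pmod{p\Nm\ff}$ and $(\alpha)\neq(\bar\alpha)$.
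Then $\sigma_{(\alpha)}\sigma_{(\bar\alpha)}^{-1}$ lies in $\ker\epsilon$, and $\rho$ maps it to $(\alpha/\bar\alpha)^{k-1}$, which is not a root of unity.
Thus Theorem \ref{index} applies, and $z_\fa(\rho)$ is non-zero in $H^1(V)$.
Therefore $\exp^*z_\fa(\rho)\neq0$. By \eqref{erl}, $L(k/2,\ov\psi)$ is non-zero, and so is its complex conjugate $L(k/2,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be the Hecke character of $E_{/K}$, so $k=2$ and $L(1,E_{/K})=|L(1,\psi)|^2$.
The representation $V_pE\otimes_{\BQ_p}\Phi$ is the sum of the characters $\sigma_\fa\mapsto\psi(\fa)$ and $\sigma_\fa\mapsto\ov\psi(\fa)$. The second is $V$, since $\psi\ov\psi=\Nm$.
The corank of $\Sel_{p^\infty}(E_{/K})$ is the dimension of $H^1_{\mathrm f}(K,V_pE)$.
If it is zero, then $H^1_{\mathrm f}(K,V)=0$, and Theorem \ref{pcv} gives $L(1,\psi)\neq0$.

If $E$ descends to $\BQ$, then $V_pE\otimes_{\BQ_p}\Phi\simeq V(f)(1)$ and $L(s,E_{/\BQ})=L(s,f)$, so Theorem \ref{pcv} applies directly.
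\end{proof}

\subsection{Goldfeld's conjecture}
\begin{proof}[Proof of Corollary \ref{gold}]
By Smith \cite{Sm}, the $2^\infty$-Selmer group has corank zero for a set of density one among the twists in (1).
By Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite[Thm.~2.7]{BKLS}, the $3^\infty$-Selmer group has corank zero for at least half of the twists in (2).
Apply Theorem \ref{main} with $p=2$ and $p=3$, as in \cite[\S3.2]{BT}.
\end{proof}

\end{document}
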